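# A short proof that a homogeneous mono-unstable polyhedron has at least seven, and in fact eight, vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozóki, Domokos, Papp and Regős proved that a homogeneous convex polyhedron with only one unstable equilibrium has at least 7 vertices. Their proof uses 5943 computer-generated infeasibility certificates. We give a one-page elementary proof. A short additional argument excludes 7 vertices, a case they left open.

## 1. Introduction

Let $P\subset\mathbb R^3$ be a homogeneous convex polyhedron, so that its centre of mass is its centroid. A vertex $q$ is *unstable* if the plane through $q$ perpendicular to the line joining $q$ to the centroid meets $P$ only at $q$. The polyhedron is *mono-unstable* if it has exactly one unstable vertex. These are the definitions of [1].

**Previous results.** Domokos, Kovács, Lángi, Regős and Varga [6] showed that no homogeneous tetrahedron is mono-unstable, and they constructed a homogeneous mono-unstable polyhedron with 18 vertices. The best lower bound I know of is due to Bozóki, Domokos, Papp and Regős [1]; see also the survey [7].

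**Theorem 1** ([1]). *Every homogeneous mono-unstable convex polyhedron has at least 7 vertices.*

The proof in [1], which to my knowledge is the only one, first reduces to simplicial polyhedra. It then enumerates their graphs, the rooted spanning trees of these graphs, and the tetrahedra in a decomposition of each polyhedron. This gives 5943 systems of quadratic inequalities, each of which is refuted by semidefinite programming. For 7 vertices the method leaves about 1% of the systems undecided, and the authors conjecture that no example exists.

**What is new.** Section 2 proves Theorem 1 from the definitions, with no computer, no enumeration and no general-position assumption. Section 3 settles the next case.

**Theorem 2.** *Every homogeneous mono-unstable convex polyhedron has at least 8 vertices.*

The idea is to choose a vertex $u$, not necessarily the unstable one, and to measure heights in its direction. For a suitable $u$, the other vertices cannot lie far enough below the centroid to balance $u$.

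**Credit.** Relation (2) below is the "shadowing" relation of [2]. The tree it defines and the decomposition into tetrahedra with a common apex are both used in [1], where the apex is always the unstable vertex. Products of cosines as in Step 3 come from the spirals of right triangles used by Conway and Guy [3] and by Dawson [4]; see the account in [5]. No result from these papers is assumed.

## 2. Proof of Theorem 1

The function $\log\cos$ is concave and decreasing on $[0,\pi/2)$. Hence, for angles $\alpha_i\in[0,\pi/2)$,

$$
\alpha_1+\dots+\alpha_m\ge\theta\ge 0
\quad\Longrightarrow\quad
\cos\alpha_1\cdots\cos\alpha_m\le\cos^m(\theta/m). \tag{1}
$$

Let $P$ be mono-unstable, with $n\ge4$ vertices and unstable vertex $v$. Put the origin at the centroid. This is an interior point, so all vertices are nonzero vectors. Write $\angle(p,q)\in[0,\pi]$ for the angle between two vectors.

**Step 1: a tree.** If a vertex $q$ satisfies $\langle p,q\rangle<|q|^2$ for every other vertex $p$, then $q$ is unstable. So for each vertex $q\ne v$ we can choose a vertex $p\neq q$, called its *parent*, such that

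$$
|q|^2\le\langle p,q\rangle,
\qquad\text{that is,}\qquad
|q|\le|p|\cos\angle(p,q). \tag{2}
$$

In particular $\angle(p,q)<\pi/2$, and $|p|^2-|q|^2\ge|p-q|^2>0$. Passing to the parent strictly increases the norm, so repeating this always leads to $v$. The vertices therefore form a tree rooted at $v$. Its edges need not be edges of $P$.

**Step 2: the vertical direction.** If $v$ has at least two children, put $u=v$. Otherwise let $u$ be the only child of $v$; since $n\ge4$, it has a child of its own. In both cases $u$ has at least two neighbours in the tree.

Scale so that $|u|=1$, and call $h(x)=\langle x,u\rangle$ the *height* of $x$. Then $h(u)=1$, and by (2) all tree neighbours of $u$ have positive height.

Call the remaining vertices *remote*. There are at most $n-3$ of them, and they are the only vertices that can have negative height. By the choice of $u$, each is a descendant of $u$ of depth at least 2, where *depth* means distance from $u$ in the tree.

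List the remote vertices as $q_2,q_3,\dots$ in order of nondecreasing depth. A remote vertex of depth $d$ is preceded in this list by its $d-2$ remote ancestors. Hence **$q_k$ has depth at most $k$.**

**Step 3: remote vertices are not very low.** We claim that every remote vertex $q$ of depth at most $k$ satisfies

$$
h(q)\ge-\cos^{k+1}\frac{\pi}{k+1}. \tag{3}
$$

We may assume $h(q)<0$. Let $u=p_0,p_1,\dots,p_k=q$ be the path down the tree, with $q$ repeated at the end if its depth is less than $k$. Put

$$
\alpha_i=\angle(p_{i-1},p_i)\quad(1\le i\le k),\qquad \alpha_{k+1}=\angle(q,-u).
$$

All these angles lie in $[0,\pi/2)$. By the triangle inequality for angles, their sum is at least $\angle(u,-u)=\pi$. Applying (2) along the path, and then (1), gives

$$
-h(q)=|q|\cos\alpha_{k+1}\le\cos\alpha_1\cdots\cos\alpha_{k+1}\le\cos^{k+1}\frac{\pi}{k+1}.
$$

This proves (3). For $k=2,3,4$ the constants are

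$$
\cos^3\frac\pi3=\frac18,\qquad \cos^4\frac\pi4=\frac14,\qquad \cos^5\frac\pi5<0.81^5<\frac38 .
$$

So, whenever these vertices exist,

$$
h(q_2)\ge-\tfrac18,\qquad h(q_3)\ge-\tfrac14,\qquad h(q_4)>-\tfrac38. \tag{4}
$$

**Step 4: the centroid.** Triangulate by diagonals the faces of $P$ that do not contain $u$, and join each triangle to $u$. This cuts $P$ into tetrahedra. The centroid of $P$ has height $0$ and is the volume-weighted average of their centroids. So one of the tetrahedra, say $uabc$, has its centroid $(u+a+b+c)/4$ at height at most $0$. Thus there are three distinct vertices $a,b,c$ with

$$
h(a)+h(b)+h(c)\le-1. \tag{5}
$$

If $n\le6$, there are at most three remote vertices. By (4), the sum of all negative vertex heights is then at least

$$
-\tfrac18-\tfrac14-\tfrac38=-\tfrac34 .
$$

This contradicts (5), so $n\ge7$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

It remains to exclude $n=7$. Keep the notation above; statements (1)–(5) hold for every $n$. There can now be one more remote vertex $q_5$, and (3) gives

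$$
h(q_5)\ge-\cos^6\frac\pi6=-\frac{27}{64}>-\frac12 .
$$

Both $q_4$ and $q_5$ must occur among $a,b,c$, since otherwise the sum in (5) would be at least $-\frac18-\frac14-\frac12>-1$. The third of these vertices has height at least $-\frac14$. Therefore

$$
h(q_4)+h(q_5)\le-\tfrac34. \tag{6}
$$

If $q_5$ had depth at most 4, both heights in (6) would exceed $-\frac38$ by (3). So $q_5$ has depth 5. Its parent is a remote vertex of depth 4, which can only be $q_4$.

Put $r=|q_4|$, $\theta=\angle(u,q_4)$ and $t=\cos(\theta/2)$. The four angles along the path from $u$ to $q_4$ have sum at least $\theta$, so (2) and (1) give

$$
r\le\cos^4\frac\theta4=\frac{(1+t)^2}{4}. \tag{7}
$$

Relation (2) for $q_5$ can be written as $|q_5-\frac12q_4|\le\frac r2$. It follows that $h(q_5)\ge\frac12h(q_4)-\frac r2$. Since $h(q_4)=r\cos\theta$, inequality (6) yields

$$
\frac34\le-h(q_4)-h(q_5)\le\frac r2\,(1-3\cos\theta)=r\,(2-3t^2).
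$$

In particular $2-3t^2>0$, so (7) gives $(1+t)^2(2-3t^2)\ge3$. But

$$
\begin{aligned}
3-(1+t)^2(2-3t^2)&=3t^4+6t^3+t^2-4t+1\\
&=3\left(t^2+t-\tfrac12\right)^2+\left(t-\tfrac12\right)^2,
\end{aligned}
$$

which is positive because the two squares have no common zero. This contradiction excludes $n=7$. $\qquad\blacksquare$

Together with the construction in [6], Theorem 2 shows that the least number of vertices of a homogeneous mono-unstable convex polyhedron lies between 8 and 18.

## References

[1] S. Bozóki, G. Domokos, D. Papp, K. Regős, *The smallest mono-unstable, homogeneous convex polyhedron has at least 7 vertices*, arXiv:2401.17906 (2024).

[2] S. Bozóki, G. Domokos, F. Kovács, K. Regős, *Mono-monostatic polyhedra with uniform point masses have at least 8 vertices*, arXiv:2103.12769 (2021).

[3] J. H. Conway, R. K. Guy, *Stability of polyhedra*, SIAM Review 11 (1969), 78–82.

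[4] R. J. MacG. Dawson, *Monostatic simplexes*, American Mathematical Monthly 92 (1985), 541–546.

[5] G. Domokos, F. Kovács, *Conway's spiral and a discrete Gömböc with 21 point masses*, arXiv:2103.13727 (2021).

[6] G. Domokos, F. Kovács, Z. Lángi, K. Regős, P. T. Varga, *Balancing polyhedra*, Ars Mathematica Contemporanea 19 (2020), 95–124.

[7] Z. Lángi, P. L. Várkonyi, *Centroids and equilibrium points of convex bodies*, arXiv:2407.19177 (2024).
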